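\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ph}{\varphi_0}
\newcommand{\hph}{\widehat\varphi_0}
\newcommand{\gs}{\lambda_0^n\ph(x)\hph(y)}
\newcommand{\hP}{\widehat P}
\newcommand{\hQ}{\widehat Q}
\newcommand{\ball}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title[Sharp heat kernel asymptotics for killed Markov chains]{Sharp heat kernel asymptotics and ergodic rates\\ for discrete-time Markov chains killed by potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

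\begin{document}

\begin{abstract}
We consider Markov chains on countable spaces killed by confining potentials. Cygan, Kaleta, Schilling and \'Sliwi\'nski estimated their heat kernels for lazy, ultracontractive chains with the direct step property (DSP). Their upper and lower bounds differ by a factor which is exponential in time. We prove a two-term asymptotic formula, uniform in both space variables and with an optimal error. It needs only a local form of the DSP, which is also necessary. For reversible subexponential kernels we remove the exponential gap from the explicit estimate, for every confining potential. For polynomial kernels and regular potentials we obtain a closed formula with constants independent of time. For random walks with exponential tails we show that no correction term of the earlier form can close the gap, and we give one that does for regular potentials. As an application, progressive uniform (quasi-)ergodicity on $\ell^1$ holds at the spectral rate, however slowly the potential grows. There is a cutoff, whose time we identify for lazy DSP chains.
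\end{abstract}

\maketitle

\section{Introduction}

A Markov process killed by a confining potential can survive in two ways. It can move to the region where the potential is small, or it can stay far away. The first strategy produces the ground state term of the heat kernel, and intrinsic ultracontractivity \cite{DS} says that this term dominates everywhere. For slowly growing potentials it does not, and one has to identify the second contribution. Kaleta and Schilling \cite{KS20} did this for non-local Schr\"odinger operators, and were led to the notion of \emph{progressive intrinsic ultracontractivity} (pIUC). Cygan, Kaleta, Schilling and \'Sliwi\'nski \cite{CKSS} developed the theory for Markov chains. This paper sharpens their heat kernel theorem and their ergodic theorem.

Let $\{Y_n\}$ be a chain on a countably infinite set $X$, with transition density $p$ relative to a measure $\mu$, and let $V>0$ tend to infinity. The heat kernel $u_n(x,y)$ is the density of the discrete Feynman--Kac operator
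\[
U^nf(x)=\E^x\Big[f(Y_n)\prod_{k=0}^{n-1}V(Y_k)^{-1}\Big].
\]
Let $\lambda_0$ be the principal eigenvalue and $\ph,\hph$ the right and left ground states. Suppose that the chain is uniformly lazy, that $p$ is bounded, and that the \emph{direct step property} (DSP) $p_2\le C_*p$ holds. Then \cite[Theorem 3.4]{CKSS} states that
\begin{equation}\label{old}
C^{-1}\big(\gs+c_1^nF_n(x,y)\big)\le u_n(x,y)\le C\big(\gs+c_2^nF_n(x,y)\big),
\end{equation}
with constants $c_1\le1$ and $c_2\ge3$. Here
\begin{equation}\label{oldF}
F_n(x,y)=\frac1{V(x)}\sum_z p(x,z)p(z,y)V(z)^{1-n}\mu(z),
\end{equation}
where $z$ runs over a subset of the complement of a fixed finite set $B$, and $F_n$ is omitted if $x$ or $y$ lies in $B$. The two correction terms in \eqref{old} differ by a factor of at least $3^n$.

The continuous-time estimates of \cite{KS20} and of Chen, Kaleta and Wang \cite{CKW} also have different constants in the upper and lower exponents. Baraniewicz and Kaleta \cite[Section 1.4]{BK} have recently pointed out how this gap enters applications. Our contributions are as follows.

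\subsection*{Heat kernel asymptotics}
Theorem \ref{main} shows that, uniformly in $x,y\in X$,
\begin{equation}\label{new}
u_n(x,y)=u_n^{B_n}(x,y)+\big(1+O(\theta_n)\big)\gs .
\end{equation}
Here $u_n^{B_n}$ is the kernel killed on explicit finite sets $B_n\uparrow X$ which do not depend on $V$. The error $\theta_n$ is the geometric rate given by the second eigenvalue, and it is optimal. Neither laziness nor boundedness of $p$ is assumed. The DSP is needed only with one endpoint fixed, and this local condition is necessary. The estimate \eqref{old} follows, with $c_2=C_*$ (Remark \ref{recover}).

\subsection*{Explicit estimates without the exponential gap}
One would like to have \eqref{old} with $c_1=c_2$. This is false in general, even if $V(z)^{1-n}$ in \eqref{oldF} is replaced by an arbitrary function of $n$ and $z$. We determine what is true for kernels which decay like $(1+r)^{-\beta}e^{-\psi(r)}$ in the distance $r$, with $\psi$ concave.
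\begin{itemize}
\item For reversible chains and \emph{every} confining potential, we replace $1/V(z)$ in \eqref{oldF} by a local principal eigenvalue. The gap becomes polynomial in $n$ if $\psi=0$, and smaller than any prescribed exponential if $\psi(r)=o(r)$ (Theorem \ref{arb}).
\item For a correction of this form on $\Z^D$, a polynomial gap is unavoidable, and so is an exponential gap if $\psi$ grows linearly (Proposition \ref{nogo}).
\item For $\psi=0$ and regular potentials, a different closed formula holds with constants \emph{independent of $n$} (Theorem \ref{closed}).
\item For random walks with any $\psi$ and regular potentials, we obtain the exact exponential rate (Theorem \ref{rw}).
\end{itemize}
For instance, for a conservative chain on $\Z^D$ with $\psi=0$ and $V(x)=\log^s(2+|x|)$, and for all large $n$,
\begin{equation}\label{logex}
u_n(x,y)\asymp\gs+\one_{\{|x|,|y|>e^n\}}\,\frac{p_n(x,y)}n\sum_{k=1}^n\frac1{V(x)^kV(y)^{n-k}} .
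\end{equation}
For a general DSP chain our gap-free correction is the killed kernel in \eqref{new}, not a closed formula. We have no explicit gap-free estimate for irregular potentials when the chain is non-reversible or has exponential tails.

\subsection*{Applications to pIUC and (quasi-)ergodicity}
By \cite[Theorem 6.5]{CKSS}, pIUC along an exhaustion $(A_n)$ implies uniform ergodicity on $\ell^1$ along it, with a rate containing the term $\sup_{A_j^c}1/V$. In the examples of \cite{CKSS} this is as slow as a power of $1/\log n$. A geometric rate is obtained there on $\ell^p$ for $p>1$, and on $\ell^1$ under asymptotic intrinsic ultracontractivity; see \cite{KS25} for related results in continuous time. Theorem \ref{erg} shows that the slow term can be deleted and that the exact rate on $\ell^1$ is $\theta_n$. It also gives a cutoff within three steps. Theorem \ref{time} locates the cutoff, and so determines the largest pIUC exhaustions up to a factor $1+o(1)$ in time.

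\subsection*{Overview}
Section 2 contains the setting and the ground state estimates. We prove \eqref{new} in Section 3, the explicit estimates in Section 4, and the ergodic theorems in Section 5. Section 6 gives examples. Borrowed techniques are credited where they are used.

\section{Preliminaries}

\subsection*{Markov chains and duality}
Let $P,\hP$ be strictly positive sub-probability kernels on $X$ with $\mu(x)P(x,y)=\mu(y)\hP(y,x)$ for some $\mu:X\to(0,\infty)$. Both are contractions of $\ell^2(\mu)$. We write $P_n=P^n$, $p_n(x,y)=P_n(x,y)/\mu(y)$ and $p=p_1$. We shall refer to three conditions.
\begin{itemize}
\item[\textbf{(A0)}] For every $o\in X$ there is $C_o\ge1$ such that $p_2(x,o)\le C_op(x,o)$ and $p_2(o,x)\le C_op(o,x)$ for all $x\in X$.
\item[\textbf{(A1)}] $p_2\le C_*p$ on $X\times X$, for some $C_*\ge1$.
\item[\textbf{(A2)}] $C_-:=\inf_xP(x,x)>0$.
\end{itemize}
Clearly (A1) implies (A0). In \cite{CKSS} one assumes (A1), (A2) and $\sup p<\infty$. We fix a reference point $o$ and put
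\[
h(z)=-\log\big(P(o,z)P(z,o)\big),\qquad \Gamma(x,y)=\frac{p(x,y)}{p(x,o)p(o,y)} .
\]
The sublevel sets of $h$ are finite.

\subsection*{Discrete time Feynman--Kac semigroups}
Let $V:X\to(0,\infty)$ be confining, that is,
\begin{itemize}
\item[\textbf{(B)}] $\{V\le t\}$ is finite for every $t$.
\end{itemize}
Put $W=1/V$, $U=WP$ and $u_n(x,y)=U^n(x,y)/\mu(y)$. A path $x=z_0,\dots,z_n=y$ has \emph{probability} $\prod_{k<n}P(z_k,z_{k+1})$. Its \emph{weight} is its probability multiplied by the values of $W$ at the \emph{interior points} $z_1,\dots,z_{n-1}$. Thus $V(x)u_n(x,y)\mu(y)$ is the total weight of all such paths. We define $u_n^B$ in the same way, using only paths with $z_0,\dots,z_n\notin B$. In particular, $u_n^B(x,y)=0$ if $x$ or $y$ lies in $B$.

By (B), $U$ is compact on $\ell^2(\mu)$. Its spectral radius satisfies $\lambda_0\ge U(o,o)>0$. The Krein--Rutman theorem gives strictly positive $\ph,\hph\in\ell^2(\mu)$ with $U\ph=\lambda_0\ph$ and $\hP W\hph=\lambda_0\hph$. Unlike \cite{CKSS}, we normalize them so that $\nu=\ph\hph\mu$ is a probability measure. Set
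\[
q_n(x,y)=\frac{u_n(x,y)}{\gs},\qquad Q(x,y)=q_1(x,y)\nu(y),\qquad \hQ(y,x)=q_1(x,y)\nu(x).
\]
The kernels $Q,\hQ$ are Markov with invariant measure $\nu$, and
\begin{equation}\label{CK}
Q^n(x,y)=q_n(x,y)\nu(y),\qquad q_{n+1}(x,\cdot)=\hQ\,q_n(x,\cdot).
\end{equation}

Let $\lambda_1$ have the largest modulus among the non-zero eigenvalues of $U$ other than $\lambda_0$. Let $N$ be the largest size of a Jordan block belonging to an eigenvalue of this modulus. Put
\[
\varrho=|\lambda_1|/\lambda_0,\qquad \theta_n=(n+1)^{N-1}\varrho^n .
\]
If there is no such $\lambda_1$, take $N=1$ and any $\varrho\in(0,1)$.

Under the DSP, the bounds for $\ph,\hph$ in the next lemma come from \cite{CKS}. We prove them under (A0).

\begin{lemma}\label{ground}
Assume \textup{(A0)} and \textup{(B)}.
\begin{enumerate}
\item $\ph(x)\asymp p(x,o)/V(x)$ and $\hph(y)\asymp p(o,y)$. Moreover,
\begin{equation}\label{q1}
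q_1(x,y)\asymp\Gamma(x,y)\le Ce^{\min\{h(x),h(y)\}} .
\end{equation}
\item For every $\eps\in(0,1)$ there is a finite set $E_\eps$ with $Q(x,E_\eps^c)\le\eps$ and $\hQ(x,E_\eps^c)\le\eps$ for all $x$.
\item $\varrho<1$ and $\|Q^n-\nu\|\le C\theta_n$, in the operator norm of $\ell^\infty$. If $\lambda_1$ exists, then $\|Q^n-\nu\|\asymp\theta_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{claim}
0\le f\in\ell^2(\mu),\quad f\le c\,p(\cdot,o)+cP(Wf)\quad\Longrightarrow\quad f\le c'p(\cdot,o).
\end{equation}
Choose a finite set $B$ with $cW\le1/(2C_o)$ off $B$. By (A0), $P(x,b)\le C_op(x,o)/p(b,o)$ for $b\in B$. Hence $f\le c_1p(\cdot,o)+(2C_o)^{-1}Pf$. Since $Pp(\cdot,o)\le C_op(\cdot,o)$, iteration gives $f\le2c_1p(\cdot,o)+(2C_o)^{-k}P^kf$. The last term tends to zero in $\ell^2(\mu)$.

(1) The function $f=V\ph=\lambda_0^{-1}P\ph$ lies in $\ell^2(\mu)$ and satisfies $f=\lambda_0^{-1}P(Wf)$. So \eqref{claim} gives the upper bound, and $P\ph\ge P(\cdot,o)\ph(o)$ gives the lower bound. The same argument applies to $\hP$ and $\hph$. Thus $q_1\asymp\Gamma$. The bound on $\Gamma$ follows from $P(o,x)p(x,y)\le C_op(o,y)$ and $P(x,y)p(y,o)\le C_op(x,o)$.

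(2) By (1), $QV(x)\asymp p_2(x,o)/p(x,o)$ and $\hQ V(y)\asymp p_2(o,y)/p(o,y)$. Both are bounded by some $M$, so we may take $E_\eps=\{V\le M/\eps\}$.

(3) By (2), $Q$ is compact on $\ell^\infty$. By \eqref{q1}, $\inf_xQ(x,o)>0$. Doeblin's theorem therefore shows that $Q-\nu$ has spectral radius less than one. The map $g\mapsto\ph g$ embeds $\ell^\infty$ in $\ell^2(\mu)$ and intertwines $Q$ with $U/\lambda_0$.

Suppose that $\lambda\ne0$, $f\in\ell^2(\mu)$ and $|(U-\lambda)f|\le c\ph$. Then $|\lambda|V|f|\le P|f|+cV\ph$, so \eqref{claim} applies to $V|f|$ and gives $|f|\le c'\ph$. By induction, every generalized eigenfunction of $U$ for $\lambda\neq0$ lies in $\ph\ell^\infty$. Hence $Q$ and $U/\lambda_0$ have the same non-zero eigenvalues and Jordan blocks. The assertion now follows from the Riesz decomposition of the compact operator $Q-\nu$.
\end{proof}

\subsection*{Notation}
The constants $c,C$, and those implicit in $\asymp$ and $\lesssim$, never depend on $n,x,y$. Inequalities between matrices are entrywise. An \emph{exhaustion} is an increasing sequence of sets with union $X$.

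\section{Heat kernel estimates}

\subsection*{Estimates for general potentials}
For $B\subset X$ and $n\ge2$ put
\[
G_n^B(x,y)=\frac1{(n-1)V(x)}\sum_{k=1}^{n-1}\sum_{z\notin B}p_k(x,z)p_{n-k}(z,y)V(z)^{1-n}\mu(z).
\]
The following bound is a discrete form of Symanzik's convexity argument \cite{Sy}.

\begin{proposition}\label{jensen}
For every chain and every positive potential, $u_n^B\le G_n^B$.
\end{proposition}

\begin{proof}
Apply $\prod_{k=1}^{n-1}W(z_k)\le\frac1{n-1}\sum_{k=1}^{n-1}W(z_k)^{n-1}$ to each path avoiding $B$. In the $k$th term, keep only the restriction $z_k\notin B$.
\end{proof}

\subsection*{Estimates for confining potentials}
Put $\Delta_n(x)=\sup_y|q_n(x,y)-1|$. The next inequality is of Doeblin--Fortet type \cite{DF}. What matters is that $\eps$ can be arbitrarily small.

\begin{lemma}\label{DFlem}
Assume \textup{(A0)} and \textup{(B)}. For every $\eps>0$ there is $C_\eps$ such that
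\[
\Delta_n(x)\le\eps^{n-l}\Delta_l(x)+C_\eps\theta_n,\qquad n\ge l\ge1,\ x\in X .
\]
\end{lemma}

\begin{proof}
We may assume $\eps\le\varrho/2$. The function $g=q_j(x,\cdot)-1$ satisfies $\|g\|_{\ell^1(\nu)}\le\|Q^j-\nu\|\le C\theta_j$. By \eqref{CK} and Lemma \ref{ground}(2),
\[
\Delta_{j+1}(x)=\|\hQ g\|_\infty\le\eps\Delta_j(x)+\max_{E_\eps}|g|\le\eps\Delta_j(x)+\frac{C\theta_j}{\min_{E_\eps}\nu}.
\]
Iterate this, using $\theta_j\le\varrho^{j-n}\theta_n$ for $j\le n$.
\end{proof}

\begin{theorem}\label{main}
Assume \textup{(A0)} and \textup{(B)}.
\begin{enumerate}
\item Let $(B_n)$ be an exhaustion with $h\le Kn$ on $B_n$, for some $K>0$. Then, for all $n\ge1$ and $x,y\in X$,
\[
\big|u_n(x,y)-u_n^{B_n}(x,y)-\gs\big|\le C\theta_n\,\gs .
\]
\item Let $B$ be a fixed finite set, or let $B=B_n$. Then, for all $n\ge2$ and $x,y\in X$,
\[
C^{-1}\big(\gs+u_n^B(x,y)\big)\le u_n(x,y)\le C\gs+u_n^B(x,y).
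\]
This also holds for $n=1$ if $x$ or $y$ lies in $B$, or if \textup{(A1)} holds.
\end{enumerate}
Conversely, if the conclusion of \textup{(2)} holds for every confining potential and every one-point set $B$, then $P$ satisfies \textup{(A0)}.
\end{theorem}

\begin{proof}
Let $(\xi_k)$ be the $Q$-chain and let $\sigma=\min\{k\ge0:\xi_k\in B\}$. The Markov property gives
\begin{equation}\label{first}
I:=\frac{u_n(x,y)-u_n^B(x,y)}{\gs}
=\E^x\big[q_{n-\sigma}(\xi_\sigma,y);\sigma<n\big]+\one_B(y)\,\E^x\big[q_1(\xi_{n-1},y);\sigma\ge n\big].
\end{equation}
By \eqref{q1} and \eqref{CK}, both integrands that occur are at most $C\sup_Be^h$. Hence
\begin{equation}\label{crude}
0\le I\le C\sup\nolimits_Be^h .
\end{equation}

\emph{Proof of} (1). Take $B=B_n$ and $\eps=\varrho e^{-K}/2$. By \eqref{crude} we may discard finitely many $n$, so we assume $E_\eps\subset B_n$. Then $\mathbb P^x(\sigma\ge k)\le\eps^{k-1}$ for all $k\ge0$. For $z\in B_n$ and $k<n$, Lemma \ref{DFlem} with $l=1$ and \eqref{q1} give
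\[
\Delta_{n-k}(z)\le C\eps^{n-k-1}e^{Kn}+C\theta_{n-k}.
\]
Inserting this in \eqref{first}, we obtain
\[
|I-1|\le\sum_{k=0}^{n-1}\eps^{k-1}\big(C\eps^{n-k-1}e^{Kn}+C\theta_{n-k}\big)+C\eps^{n-1}e^{Kn}
\le Cn(\varrho/2)^n+C\theta_n\le C\theta_n .
\]

\emph{Proof of} (2). The upper bound is \eqref{crude} for fixed $B$, and follows from (1) for $B=B_n$. Since $u_n\ge u_n^B$, it remains to bound $q_n$ from below. By \eqref{q1},
\[
q_2(x,y)\ge q_1(x,o)\nu(o)q_1(o,y)\ge c,
\]
and \eqref{CK} extends this to all $n\ge2$. For $n=1$, apply \eqref{q1} with each point of $B$ as the reference point. Under (A1), use instead $\Gamma\ge\mu(o)/C_*$.

\emph{Proof of the converse.} Take $B=\{o\}$. The cases $n=1,2$ give $u_2(x,o)\le C_Vu_1(x,o)$, that is,
\[
\sup_x\sum_z\frac{P(x,z)p(z,o)}{p(x,o)}\,W(z)<\infty .
\]
This holds for every positive $W$ vanishing at infinity, and such functions dominate all of $c_0(X)$. The uniform boundedness principle yields $\sup_xp_2(x,o)/p(x,o)<\infty$. The other half of (A0) follows in the same way from $u_2(o,y)\le C_Vu_1(o,y)$.
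\end{proof}

The error in (1) is optimal whenever $\lambda_1$ exists; see \eqref{lowrate} below.

\begin{remark}\label{recover}
Assume (A1) and (A2), let $n\ge2$ and $x,y\notin B$, and let $\bar F_n$ be \eqref{oldF} summed over all $z\notin B$. Since $p_k\le C_*^{k-1}p$, we have $u_n^B\le G_n^B\le C_*^{n-2}\bar F_n$. Paths with $z_1=\dots=z_{n-1}$ give $u_n^B\ge C_-^{n-2}\bar F_n$. The sum in \cite{CKSS} contains the term $z=w$, for one of the points $w\in\{x,y\}$, and omits only terms with $V(z)\ge V(w)$. By (A1) and (A2), the omitted terms add up to at most $C_*/C_-$ times the term $z=w$. So Theorem \ref{main} contains \eqref{old}, with $c_1=C_-$ and $c_2=C_*$, without boundedness of $p$.
\end{remark}

\section{Explicit correction terms}

In this section we assume (B) and the following condition. It covers the polynomial and exponential kernels of \cite[Section 7.2.1]{CKSS}.
\begin{itemize}
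\item[\textbf{(M)}] $(X,d)$ is a metric space whose closed balls satisfy $\#\ball(x,r)\le C(1+r)^D$. Moreover, $\mu\asymp1$ and
\[
P(x,y)\asymp J(x,y)e^{-\psi(d(x,y))},\qquad J(x,y)=(1+d(x,y))^{-\beta},
\]
where $\beta>D$ and $\psi$ is concave and non-decreasing with $\psi(0)=0$.
\end{itemize}
We write $|x|=d(x,o)$, $\alpha=\beta-D$ and $\kappa=\lim_{r\to\infty}\psi(r)/r$. A dyadic decomposition gives $\sum_yJ(x,y)\le C$ and
\begin{equation}\label{tail}
\sum_{y:\,d(x,y)>R}J(x,y)\le CR^{-\alpha},\qquad R\ge1 .
\end{equation}
A longest step $(v,w)$ of a $k$-step path from $x$ to $y$ satisfies
\begin{equation}\label{longest}
J(v,w)\le k^\beta J(x,y).
\end{equation}
We use \eqref{longest} as follows: fix the position of a longest step and bound its factor, then bound the part of the path before it by a row sum and the part after it by a column sum. In particular, $J^2\le CJ$ as matrices. Since $\psi$ is subadditive, (M) implies (A1). It clearly implies (A2).

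\subsection{Arbitrary potentials}
Let $\Lambda_R(z)$ be the Perron eigenvalue of the finite matrix $(P(v,w)/V(v))_{v,w\in\ball(z,R)}$. For a finite set $B$ define
\[
F_{n,R}(x,y)=\frac1{V(x)}\sum_{z\notin B}p(x,z)p(z,y)\Lambda_R(z)^{n-1}\mu(z).
\]
This is \eqref{oldF} with $V$ replaced by the effective potential $1/\Lambda_R$.

\begin{theorem}\label{arb}
Assume \textup{(M)}, \textup{(B)} and $P=\hP$. The following estimates hold for $n\ge2$ and $x,y\notin B$.
\begin{enumerate}
\item If $\psi=0$, there are $a,b>0$, independent of $V$ and $B$, such that with $R=n^a$,
\[
C^{-1}\big(\gs+n^{-b}F_{n,R}(x,y)\big)\le u_n(x,y)\le C\gs+n^bF_{n,R}(x,y).
\]
\item If $\kappa=0$, then for every $\eps>0$ there are $R$ and $C$ such that
\[
C^{-1}\big(\gs+F_{n,R}(x,y)\big)\le u_n(x,y)\le C\big(\gs+(1+\eps)^nF_{n,R}(x,y)\big).
\]
\end{enumerate}
\end{theorem}

We need two lemmas. The first is a polynomial bound for matrix powers. Shin and Sun \cite[Theorem 6.1]{SS} proved such bounds, without positivity, for $\beta>D+1$ on graphs with regular volume growth. For non-negative matrices a direct argument covers all $\beta>D$.

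\begin{lemma}\label{powers}
Suppose that $0\le A\le c_0J$ and $\|A^k\|_{\ell^2\to\ell^2}\le c_0$ for $0\le k\le n$. Then $A^k\le Cn^{b_0}J$ for $0\le k\le n$, where $b_0=b_0(D,\beta)$, and $C$ depends on $A$ only through $c_0$.
\end{lemma}

\begin{proof}
For $R\ge1$ put $A_R=A\one_{\{d\le R\}}$. By positivity, $\|A_R^k\|_{\ell^2\to\ell^2}\le c_0$. Let $s(R)$ be the supremum of the row sums of $A_R^k$ over $0\le k\le n$. Each row is supported in a ball of radius $nR$, so the Cauchy--Schwarz inequality gives $s(R)\le C(nR)^{D/2}$. Now write
\[
A_{2R}^k-A_R^k=\sum_{j=0}^{k-1}A_R^j(A_{2R}-A_R)A_{2R}^{k-1-j}.
\]
The rows of $A_{2R}-A_R$ have $\ell^2$ norm at most $CR^{D/2-\beta}$. Hence the rows of each summand have $\ell^2$ norm at most $Cs(R)R^{D/2-\beta}$. They are supported in balls of radius $2nR$, and therefore
\[
s(2R)\le s(R)\big(1+Cn^{1+D/2}R^{-\alpha}\big).
\]
Iterate from $R_0=n^{(1+D/2)/\alpha}$. The product converges, so the row sums of $A^k$ are at most $C(nR_0)^{D/2}$. The same holds for the columns. By \eqref{longest}, $A^k\le Cn^{\beta+1}(nR_0)^DJ$.
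\end{proof}

The second lemma localizes the spectrum. Bounds by local eigenvalues through a partition of unity are standard for the parabolic Anderson model \cite{GK,BiK}. The change of weight which we use for $\psi\ne0$ goes back to Wiener-type lemmas for matrix algebras \cite{GL}. Put $\gamma=\min\{1/2,\alpha/4\}$, so that $\sum_yJ(x,y)(1+d(x,y))^{2\gamma}\le C$.

\begin{lemma}\label{local}
Assume \textup{(M)}, $P=\hP$ and $\kappa=0$. Let $R\ge2$, $\lambda>0$ and $W_\lambda=W\one_{\{\Lambda_R\le\lambda\}}$. Put $\delta=R^{-1/2}$ and $\psi^*=\sup_r(\psi(r)-\delta r)<\infty$. Then
\[
(PW_\lambda)^kP\le Cn^{b_0}e^{\psi^*}\big(\lambda(1+CR^{-\gamma})\big)^kP,\qquad 0\le k\le n,
\]
with $C$ independent of $V$, $R$ and $\lambda$.
\end{lemma}

\begin{proof}
Since $\Lambda_R(v)\ge P(v,v)W(v)$, we have $W_\lambda\le\lambda/C_-$. Define
\[
a_z(x)=e^{-\delta d(x,z)}\one_{\{d(x,z)\le R/2\}},\qquad Z=\sum_za_z\ge1,\qquad \chi_z=(a_z/Z)^{1/2}.
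\]
Then $\sum_z\chi_z^2=1$. The triangle inequality gives
\[
\min\{a_z(x),a_z(y)\}\ge e^{-\delta d(x,y)}a_z(x)-e^{-\delta R/2}\one_{\{d(x,z)\le R/2\}} .
\]
If $Z(x)\ge Z(y)$, it follows that $\sum_z\chi_z(x)\chi_z(y)\ge e^{-\delta d(x,y)}-CR^De^{-\sqrt R/2}$. By symmetry and the inequality $1-e^{-t}\le t^{2\gamma}$, for all $x,y$ we get
\begin{equation}\label{ims}
0\le1-\sum_z\chi_z(x)\chi_z(y)\le CR^{-\gamma}(1+d(x,y))^{2\gamma}.
\end{equation}

The operator $S=W_\lambda^{1/2}PW_\lambda^{1/2}$ is self-adjoint on $\ell^2(\mu)$. Let $f\ge0$ have finite support in $\{\Lambda_R\le\lambda\}$. Each non-zero $\chi_zf$ is supported in a ball $\ball(v,R)$ with $\Lambda_R(v)\le\lambda$. On that ball $W^{1/2}PW^{1/2}$ is similar to $WP$, so $\langle\chi_zf,S\chi_zf\rangle\le\lambda\|\chi_zf\|^2$. By \eqref{ims} and the Schur test,
\[
\langle f,Sf\rangle\le\sum_z\langle\chi_zf,S\chi_zf\rangle+C\lambda R^{-\gamma}\|f\|^2\le\lambda(1+CR^{-\gamma})\|f\|^2 .
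\]
As $S$ has non-negative entries, $\|S\|\le\lambda(1+CR^{-\gamma})$.

Now let $\psi_\delta(r)=\min\{\psi(r),\delta r\}$ and $\widetilde P(x,y)=P(x,y)e^{\psi_\delta(d(x,y))}$. Then $\widetilde P\le CJ$ and $0\le\widetilde P-P\le CJ\cdot(\delta d)^{2\gamma}$. The Schur test gives
\[
\|W_\lambda^{1/2}\widetilde PW_\lambda^{1/2}\|\le\lambda':=\lambda(1+CR^{-\gamma}).
\]
Consequently $A=\widetilde PW_\lambda/\lambda'$ satisfies the assumptions of Lemma \ref{powers} with a uniform $c_0$. Hence $(\widetilde PW_\lambda)^k\widetilde P\le Cn^{b_0}\lambda'^kJ$. Since $\psi_\delta$ is subadditive,
\[
(PW_\lambda)^kP(x,y)\le Cn^{b_0}\lambda'^kJ(x,y)e^{-\psi_\delta(d(x,y))}.
\]
Finally, $\psi-\psi_\delta\le\psi^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arb}]
Let $R\ge2$. In a path avoiding $B$, choose an interior point $z=z_k$ at which $\Lambda_R$ is largest. Writing $\lambda=\Lambda_R(z)$, we obtain
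\[
V(x)u_n^B(x,y)\mu(y)\le\sum_{z\notin B}\sum_{k=1}^{n-1}\big[(PW_\lambda)^{k-1}P\big](x,z)\,W(z)\,\big[(PW_\lambda)^{n-1-k}P\big](z,y).
\]
Lemma \ref{local} and $W(z)\le\lambda/C_-$ give
\begin{equation}\label{arbup}
u_n^B\le Cn^{2b_0+1}e^{2\psi^*}(1+CR^{-\gamma})^nF_{n,R}.
\end{equation}

For the lower bound fix $z$, and let $M_z=W(PW)^{n-2}$ with all matrices restricted to $\ball(z,R)$. The restricted matrix $M_zP=(WP)^{n-1}$ has spectral radius $\Lambda_R(z)^{n-1}$. Since $P$ is substochastic, $\sum_{v,w}M_z(v,w)\ge\Lambda_R(z)^{n-1}$. For $v,w\in\ball(z,R)$, the DSP gives
\[
P(x,v)\ge\eta P(x,z),\qquad P(w,y)\ge\eta P(z,y),\qquad \eta=cR^{-\beta}e^{-\psi(R)}.
\]
Thus the paths whose interior points lie in $\ball(z,R)$ have total weight at least $\eta^2P(x,z)P(z,y)\Lambda_R(z)^{n-1}$. Each path is counted for at most $CR^D$ centres $z$. Therefore
\begin{equation}\label{arblow}
u_n\ge c\,\eta^2R^{-D}F_{n,R}.
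\end{equation}
Combine \eqref{arbup} and \eqref{arblow} with Theorem \ref{main}(2). For (1) take $R=n^{1/\gamma}$ and note that $\psi^*=0$. For (2) take $R$ fixed and large.
\end{proof}

\subsection{Polynomial kernels and regular potentials}
We now remove the remaining polynomial factor, without assuming reversibility. The regularity condition is that, for some $\delta>0$,
\begin{equation}\label{reg}
|\log V(x)-\log V(y)|\le\frac C{\log(2+|x|)}\qquad\text{whenever }d(x,y)\le|x|^\delta .
\end{equation}
It holds for $(1+|x|)^s$, for $\log^s(2+|x|)$ and for iterated logarithms. Put $B_n=\{|z|\le e^n\}$ and
\[
\Omega_n(x,y)=\big\{z\notin B_n:\ d(z,x)>e^{\sqrt n},\ d(z,y)>e^{\sqrt n}\big\}.
\]
With $i,j,k$ ranging over non-negative integers, define
\begin{align*}
\Phi_n(x,y)&=\frac{p_n(x,y)}n\sum_{i+k=n-1}W(x)^iW(y)^k,\\
\Psi_n(x,y)&=\sum_{z\in\Omega_n(x,y)}p(x,z)p(z,y)\mu(z)\sum_{i+j+k=n-2}W(x)^iW(z)^{j+1}W(y)^k .
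\end{align*}

\begin{theorem}\label{closed}
Assume \textup{(M)} with $\psi=0$, \textup{(B)} and \eqref{reg}, and let $P,\hP$ be conservative. There is $n_0$ such that, for all $n\ge n_0$ and $x,y\in X$,
\[
u_n(x,y)\asymp\gs+\one_{\{x,y\notin B_n\}}\frac{\Phi_n(x,y)+\Psi_n(x,y)}{V(x)} .
\]
\end{theorem}

For bounded $n$, the estimate \eqref{old} is already sharp. The proof is a two-jump version of the classical big-jump principle; see e.g.\ \cite{DDS}.

\begin{proof}
We have $h\le Kn$ on $B_n$ for some $K$. By Theorem \ref{main}(2), it suffices to show that
\begin{equation}\label{goal}
V(x)u_n^{B_n}(x,y)\lesssim\Phi_n+\Psi_n\lesssim V(x)u_n(x,y),\qquad x,y\notin B_n .
\end{equation}
Let $n$ be large, $r=e^{\sqrt n}$ and $\ell=r/(2n)$. A step is \emph{long} if its length exceeds $\ell$, and \emph{short} otherwise. The short steps of a path have total length at most $r/2$. We write $\eps_n$ for any sequence which decays faster than every power of $n$. We use the following facts, for $k\le n$.
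\begin{itemize}
\item[(a)] Let $L=P\one_{\{d\le\ell\}}$. The row and column sums of $P_k$ are bounded, and those of $L^k$ are comparable to $1$. This follows from \eqref{tail}, duality and conservativeness.
\item[(b)] $P_k\le Cn^{\beta+1}J$. The $k$-step paths from $v$ to $w$ with at least two long steps have total probability at most $Cn^{\beta+2}\ell^{-\alpha}J(v,w)=\eps_nJ(v,w)$. For the first bound use \eqref{longest} and (a). For the second, also apply \eqref{tail} to another long step.
\item[(c)] $P_n\ge cn^{-b}J$ for some $b$. Indeed, with probability at least $1/2$ the first $n-1$ steps are all shorter than $Cn^{1/\alpha}$. On that event the last step reaches $y$ with probability at least $cn^{-\beta(1+1/\alpha)}J(x,y)$.
\item[(d)] $W(w)^k\asymp W(v)^k$ if $v\notin B_n$ and $d(v,w)\le10r$. In fact $|\log W(w)-\log W(v)|\le C/n$, by \eqref{reg}.
\end{itemize}

\emph{Paths with at most one long step.} We claim that their total weight is comparable to $\Phi_n$. If $d(x,y)\le8r$, they stay in $\ball(x,10r)$. By (b) and (c), their total probability is at least $P_n(x,y)/2$. By (d), their total weight is comparable to $W(x)^{n-1}p_n(x,y)\asymp\Phi_n$.

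If $d(x,y)>8r$, there is exactly one long step, and its length is comparable to $d(x,y)$. By (a) and (d), the paths with $i$ short steps before it have total probability comparable to $J(x,y)$, and total weight comparable to $J(x,y)W(x)^iW(y)^{n-1-i}$. Together with (b), this gives $p_n(x,y)\asymp nJ(x,y)$ and proves the claim.

\emph{Paths with exactly two long steps, the first of which ends at some $z\in\Omega_n(x,y)$.} Let $i,j,k$ be the numbers of short steps before, between and after the long ones. For every choice of the short steps, the two remaining steps have lengths within $r/2$ of $d(x,z)$ and $d(z,y)$. So they are automatically long. By (a) and (d), the total weight for fixed $z,i,j,k$ is comparable to
\[
J(x,z)J(z,y)W(x)^iW(z)^{j+1}W(y)^k.
\]
Hence this class has total weight comparable to $\Psi_n$. This proves the second inequality in \eqref{goal}.

\emph{Other paths avoiding $B_n$ with exactly two long steps.} The first long step ends within distance $r$ of $x$ or $y$. Therefore, for some $i<n$, we have $z_0,\dots,z_i\in\ball(x,2r)$ and $z_{i+1},\dots,z_n\in\ball(y,2r)$. If $d(x,y)\le8r$, the total weight is at most $CW(x)^{n-1}p_n(x,y)$, by (d). Otherwise $d(z_i,z_{i+1})\ge d(x,y)/2$, and by (a) and (d) the total weight is at most $CJ(x,y)\sum_iW(x)^iW(y)^{n-1-i}$. In both cases it is at most $C\Phi_n$.

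\emph{Paths avoiding $B_n$ with at least three long steps.} Split the path at an interior point $z$ where $W$ is largest. One of the two pieces has at least two long steps. By (b), the total weight is at most
\[
\eps_n\sum_{z\notin B_n}J(x,z)J(z,y)W(z)^{n-1}.
\]
The terms with $z\in\Omega_n(x,y)$ contribute at most $C\Psi_n$. By (d) and $J^2\le CJ$, the others contribute at most $\eps_nJ(x,y)(W(x)^{n-1}+W(y)^{n-1})$. By (c), this is at most $C\Phi_n$. The first inequality in \eqref{goal} follows.
\end{proof}

\subsection{Random walks and exponential kernels}
Let $X=\Z^D$ with the Euclidean distance, $o=0$, $\mu=1$ and $P(x,y)=P(0,y-x)$. We first show that the losses in Theorem \ref{arb} are forced by the form of \eqref{oldF}, and that the assumption $\kappa=0$ cannot be dropped.

\begin{proposition}\label{nogo}
Let $P$ be a symmetric conservative random walk satisfying \textup{(M)}, and let $V(x)=\log^s(2+|x|)$ with $s>0$. Fix $n\ge2$, a function $w:X\to[0,\infty)$ and sets $I(x,y)\subset X$. Put
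\[
F(x,y)=\frac1{V(x)}\sum_{z\in I(x,y)}p(x,z)p(z,y)w(z).
\]
Suppose that, for all $x,y$ outside a finite set, $x\in I(x,x)$ and
\[
\omega^{-1}F(x,y)\le u_n(x,y)\le\omega\big(\gs+F(x,y)\big).
\]
Then $\omega\ge cn^{D/4}$. If $\kappa>0$, then $\omega\ge ce^{cn}$. Here $c>0$ depends only on $P$.
\end{proposition}

\begin{proof}
We have $V(x)/V(x+y)\le CV(y)$, and this ratio tends to $1$ as $|x|\to\infty$. The steps of the walk have a finite moment of order $\alpha/2$. Dominated convergence therefore gives, for each fixed $v$,
\[
V(x)^nu_n(x,x+v)\to P_n(0,v),\qquad |x|\to\infty .
\]
The lower bound at $y=x$, keeping only the term $z=x$, now yields
\[
\limsup_{|x|\to\infty}V(x)^{n-1}w(x)\le\omega P_n(0,0)/P(0,0)^2 .
\]
In particular, $V^{n-1}w$ is bounded. Multiply the upper bound at $y=x+v$ by $V(x)^n$, extend the sum to all $z$, and let $|x|\to\infty$. The ground state term tends to zero, by Lemma \ref{ground}(1). The reverse Fatou lemma gives
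\[
P_n(0,v)\le\omega^2P(0,0)^{-2}P_n(0,0)\,P_2(0,v).
\]
Multiply this by $e^{\kappa v_1/2}$ and sum over $v$. Since $\psi(r)\ge\kappa r$, the number $g=\sum_vP(0,v)\cosh(\kappa v_1/2)$ is finite, and we obtain $g^{n-2}\le C\omega^2P_n(0,0)$. Now $g\ge1$, with strict inequality if $\kappa>0$. It remains to use the classical bound $P_n(0,0)\le Cn^{-D/2}$, valid for every genuinely $D$-dimensional random walk \cite[Section 7]{Sp}.
\end{proof}

The correction $G_n^B$ escapes this obstruction, because it contains the $k$-step kernels of the free walk.

\begin{theorem}\label{rw}
Let $P$ be a random walk satisfying \textup{(M)}, not necessarily symmetric. Assume \textup{(B)}, and that $V(y)/V(x)\to1$ as $|x|\to\infty$ and $|y-x|/|x|\to0$. For every $\eps\in(0,1)$ there are $K,C$ such that, with $B_n=\{|z|\le Kn\}$, for all $n\ge2$ and $x,y\in X$,
\[
C^{-1}\big(\gs+(1-\eps)^nG_n^{B_n}(x,y)\big)\le u_n(x,y)\le C\gs+G_n^{B_n}(x,y).
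\]
\end{theorem}

\begin{proof}
Since $h(z)\le C(1+|z|)$, Theorem \ref{main}(2) applies to $(B_n)$ for every $K$. Proposition \ref{jensen} then gives the upper bound.

For the lower bound, let $L=P\one_{\{d\le\ell\}}$ and $H=P-L$. By \eqref{tail}, \eqref{longest} and the subadditivity of $\psi$, we have $H^j\le C(C\ell^{-\alpha})^{j-1}P$ for $j\ge1$. Also $L\ge C_-\mathrm{Id}$, and $L$ commutes with $H$. Given $\eta>0$, the binomial formula shows that, for $\ell$ large and fixed,
\[
P_k\le L^k+C\sum_{j=1}^k\binom kj\Big(\frac{C\ell^{-\alpha}}{C_-}\Big)^{j-1}PL^{k-1}\le C_\eta(1+\eta)^kPL^{k-1}.
\]
Hence
\[
P_k(x,z)P_{n-k}(z,y)\le C_\eta^2(1+\eta)^n(PL^{k-1})(x,z)\,(L^{n-k-1}P)(z,y).
\]
The product of kernels on the right is the probability of a set of paths with $z_k=z$, whose interior points lie in $\ball(z,n\ell)$. If $K$ is large and $|z|>Kn$, then $W(z)\le(1+\eta)W$ on this ball. Multiply by $W(z)^{n-1}$, sum over $z\notin B_n$ and average over $k$. This gives $G_n^{B_n}\le C_\eta^2(1+\eta)^{2n}u_n$. Choose $\eta$ small and use Theorem \ref{main}(2).
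\end{proof}

\section{Intrinsic contractivity and ergodicity}

We return to the general setting. Let $m=\hph\mu/\|\hph\|_{\ell^1(\mu)}$ be the quasi-stationary measure; the norm is finite by Lemma \ref{ground}(1). The two errors studied in \cite[Theorem 6.5]{CKSS} are
\[
\sup_{\|f\|_{\ell^1(\nu)}\le1}|Q^nf(x)-\nu(f)|=\Delta_n(x),\qquad
\widetilde\Delta_n(x):=\sup_{\|f\|_{\ell^1(m)}\le1}\Big|\frac{U^nf(x)}{U^n\one(x)}-m(f)\Big| .
\]
The semigroup is pIUC along an exhaustion $(A_n)$ if $\sup_{n\ge n_0}\sup_{A_n}\Delta_n<\infty$ for some $n_0$.

As in \cite[Proposition 6.2]{CKSS}, the two errors are equivalent. Indeed, $\widetilde\Delta_n(x)=\sup_y|q_n(x,y)/a-1|$ with $a=m(q_n(x,\cdot))$. For $n\ge2$ we have $a\ge c$ and $|a-1|\le\Delta_n(x)$, so $\widetilde\Delta_n\le C\Delta_n$. Integration against $\nu$ gives $|1/a-1|\le\widetilde\Delta_n(x)$, so $\Delta_n\le4\widetilde\Delta_n$ whenever $\widetilde\Delta_n\le1/2$. Thus all rates of convergence below hold for $\widetilde\Delta_n$ as well.

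\begin{theorem}\label{erg}
Assume \textup{(A0)} and \textup{(B)}.
\begin{enumerate}
\item For every $K>0$ we have $\sup_{\{h\le Kn\}}\Delta_n\le C\theta_n$. In particular, pIUC holds.
\item Let $(A_n)$ be any pIUC exhaustion. There is $C$ such that, for every $\eps>0$,
\[
\sup_{A_l}\Delta_n\le C\eps^{n-l}+C_\eps\theta_n,\qquad n\ge l\ge n_0 .
\]
In particular, $\sup_{A_{n-1}}\Delta_n\to0$. For every $t\in(0,1)$ and all large $n$ we have $\sup_{A_{\lfloor tn\rfloor}}\Delta_n\lesssim\theta_n$, and the reverse inequality holds too if $\lambda_1$ exists.
\item Let $T(x)=\min\{n\ge1:\Delta_n(x)\le1\}$. Along any sequence of states with $T(x)\to\infty$,
\[
\Delta_{T(x)-2}(x)\to\infty\qquad\text{and}\qquad\Delta_{T(x)+1}(x)\to0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{main}(1) with $x\in B_n=\{h\le Kn\}$. The first inequality in (2) is Lemma \ref{DFlem}. For $l=n-1$, let $n\to\infty$ and then $\eps\to0$. For $l=\lfloor tn\rfloor$, choose $\eps^{1-t}=\varrho$.

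For the reverse inequality, write $Q^{n+1}-\nu=Q(Q^n-\nu)$. Lemma \ref{ground}(2) gives
\[
\|Q^{n+1}-\nu\|\le\eps\|Q^n-\nu\|+\max_{E_\eps}\Delta_n .
\]
If $\lambda_1$ exists, both norms are comparable to $\theta_n$. So, for a small fixed $\eps$,
\begin{equation}\label{lowrate}
\max_{E_\eps}\Delta_n\ge c\theta_n,\qquad n\ge1 .
\end{equation}
The finite set $E_\eps$ is eventually contained in $A_{\lfloor tn\rfloor}$.

For (3), write $T=T(x)$. Lemma \ref{DFlem} gives
\[
\Delta_{T+1}(x)\le\eps+C_\eps\theta_{T+1},\qquad 1<\Delta_{T-1}(x)\le\eps\Delta_{T-2}(x)+C_\eps\theta_{T-1}.
\]
Let $T\to\infty$ and then $\eps\to0$.
\end{proof}

For lazy DSP chains the cutoff time can be read off from $p$ and $V$. Put $\bar V=2+V\asymp V$ and
\[
\tau(x)=\sup_z\frac{\log^+\Gamma(x,z)}{\log\bar V(z)} .
\]
This is finite by \eqref{q1}.

\begin{theorem}\label{time}
Assume \textup{(A1)}, \textup{(A2)} and \textup{(B)}. For every $\delta>0$ there is $C_\delta$ such that
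\[
\tau(x)\le(1+\delta)T(x)+C_\delta,\qquad T(x)\le(1+\delta)\tau(x)+C_\delta,\qquad x\in X .
\]
Consequently, $\sup_{\{\tau\le tn\}}\Delta_n\lesssim\theta_n$ for every $t\in(0,1)$ and all large $n$. On the other hand, for every $t>1$, each pIUC exhaustion satisfies $A_n\subset\{\tau\le tn\}$ for all large $n$.
\end{theorem}

\begin{proof}
Write $T=T(x)$ and $\tau=\tau(x)$. By (A2), $Q(z,z)\ge c/\bar V(z)$. Since $2\ge q_T(x,z)\ge q_1(x,z)Q(z,z)^{T-1}$, we get $\Gamma(x,z)\le(C\bar V(z))^T$. Outside a finite set of $z$ we have $C\le\bar V(z)^\delta$. On that finite set, $\Gamma(x,z)$ is bounded uniformly in $x$, by \eqref{q1}. This proves the first inequality.

For the second, let $B$ be finite and $n\ge2$. We use Theorem \ref{main}(2), Proposition \ref{jensen}, Lemma \ref{ground}(1) and (A1) to obtain
\[
q_n(x,y)\le C_B+C^n\sum_{z\notin B}\Gamma(x,z)\bar V(z)^{1-n}\frac{p(o,z)p(z,y)\mu(z)}{p(o,y)}
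\le C_B+C_*C^n\sup_{z\notin B}\bar V(z)^{\tau+1-n},
\]
where $C$ does not depend on $B$. Take $n=\lceil(1+\delta)\tau\rceil+2$. Then $\tau+1-n\le-n\delta/(2+2\delta)$. For a large set $B$ depending only on $\delta$, we get $\Delta_n(x)\le C_\delta$. By Lemma \ref{DFlem}, $\Delta_{n+j}(x)\le1$ for some $j$ depending only on $\delta$.

If $\tau(x)\le tn$ with $t<1$ and $n$ is large, then $T(x)\le t'n$ for a fixed $t'<1$. Apply Lemma \ref{DFlem} with $l=T(x)$ and $\eps^{1-t'}=\varrho$. Finally, if $(A_n)$ is a pIUC exhaustion, Theorem \ref{erg}(2) gives $T\le n+1$ on $A_n$ for large $n$.
\end{proof}

\section{Examples}

\subsection{Logarithmic potentials}
Assume (M) with $\psi=0$, let $P,\hP$ be conservative, and let $V(x)=\log^s(2+|x|)$. We deduce \eqref{logex} from Theorem \ref{closed} by showing that
\[
\Psi_n\lesssim\Phi_n+\lambda_0^nJ(x,o)J(o,y).
\]
By symmetry we may assume $e^n<|x|\le|y|$. Fact (c) in the proof of that theorem gives $\Phi_n\ge cn^{-b-1}J(x,y)W(x)^{n-1}$.

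If $|z|\ge|x|/2$, then $W(z)\le(1+C/n)W(x)$. By \eqref{tail} and \eqref{longest}, these terms of $\Psi_n$ sum to at most
\[
Cn^2e^{-\alpha\sqrt n}J(x,y)W(x)^{n-1}\lesssim\Phi_n.
\]
The remaining terms sum to at most $Cn^2J(x,o)J(o,y)\sum_{e^n<|z|\le|x|}W(z)^{n-1}$. Put $\beta'=D+\alpha/2$. The series $\sum_z(2+|z|)^{-\beta'}$ converges, and $t\mapsto e^{\beta't}t^{-s(n-1)}$ is log-convex. Hence
\[
\sum_{e^n<|z|\le|x|}W(z)^{n-1}\lesssim\max_{n\le t\le\log(2+|x|)}e^{\beta't}t^{-s(n-1)}
\lesssim e^{\beta'n}n^{-s(n-1)}+|x|^{\beta'}W(x)^{n-1}.
\]
The first term is $O(n^{-2}\lambda_0^n)$. The second is absorbed by $\Phi_n$, because $|x|^{\beta'}J(x,o)\le e^{-\alpha n/2}$ and $J(o,y)\lesssim J(x,y)$.

\subsection{Cutoff times and ergodic rates}
Assume (M), and let $V$ be radial and increasing. Suppose that $h(x)/\log V(x)$ is asymptotic to an increasing unbounded function of $|x|$. Then
\[
T(x)\sim\tau(x)\sim h(x)/\log V(x),\qquad |x|\to\infty.
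\]
For the lower bound on $\tau$, take $z=x$ and use $\Gamma(x,x)\asymp e^{h(x)}$. For the upper bound, use \eqref{q1} with $h(z)$ if $|z|\le|x|$, and with $h(x)$ otherwise. The table lists the three cases of \cite[Table 1]{CKSS} in which asymptotic intrinsic ultracontractivity fails.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccc}
\toprule
$\psi(r)$ & $V(x)$ & $T(x)\sim$ & rate in \cite{CKSS} & rate here\\
\midrule
$0$ & $\log^s(2+|x|)$ & $2\beta\log|x|/(s\log\log|x|)$ & $(n\log n)^{-s}$ & $\theta_n$\\
$\kappa r$ & $\log^s(2+|x|)$ & $2\kappa|x|/(s\log\log|x|)$ & $(\log n)^{-s}$ & $\theta_n$\\
$\kappa r$ & $(1+|x|)^s$ & $2\kappa|x|/(s\log|x|)$ & $(n\log n)^{-s}$ & $\theta_n$\\
\bottomrule
\end{tabular}
\end{center}

\subsection{A chain without laziness, ultracontractivity or the DSP}
On $\Z$, let $\pi$ be the probability measure proportional to $(1+|y|)^{-2}$, and consider the walk with resetting
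\[
P(x,y)=\tfrac14\one_{\{|x-y|=1\}}+\tfrac12\pi(y).
\]
Let $\mu$ be its invariant probability measure. For fixed $o$ we have $P(x,o)\ge\pi(o)/2$ and $P_2(o,y)\asymp P(o,y)\asymp\pi(y)$, so (A0) holds. Hence Theorems \ref{main} and \ref{erg} apply to every confining potential. However, as $|x|\to\infty$,
\[
P_2(x,x+2)/P(x,x+2)\to\infty,\qquad P(x,x)\to0,\qquad p(x,x+1)\to\infty .
\]
So all three assumptions on the chain made in \cite{CKSS} fail.

\end{document}
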